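\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\len}{\mathcal H^1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\TV}{TV}

\title[Visible parts and star hulls]{Visible parts and star hulls of\\ planar Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the boundary of the star hull of planar Brownian motion has dimension one and infinite length, which answers a question of Panzo. Its covering number at scale $\ep$ has exact order $\ep^{-1}\log(1/\ep)$, while the visible parts of the trace have positive and finite length. These statements hold for all viewpoints simultaneously. Dimension one and infinite boundary length extend to fractional Brownian motion of every index.\\
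{\it Keywords:} Star hull; visible part; Hausdorff measure; cone point; fractional Brownian motion.
\end{abstract}

\section{Introduction}

Much of what is known about the shape of a planar Brownian path concerns its hulls. The convex hull has a $C^1$ boundary \cite{CHM}. The topological hull, obtained by filling in the holes of the trace, has a boundary of Hausdorff dimension $4/3$, as conjectured by Mandelbrot and proved by Lawler, Schramm and Werner \cite{LSW}.

Between these two lies the {\it star hull}, the union of the segments joining the starting point to the points of the trace. Panzo \cite{Panzo} recently computed its expected area and left the nature of its boundary open \cite[Section 5]{Panzo}. He expected it to be non-rectifiable, and asked whether its Hausdorff dimension exceeds one.

This question is close to the {\it visibility problem} of geometric measure theory \cite{JJMO,Mattila}, which asks whether the part of a planar compact set seen from a typical viewpoint has dimension at most one. General upper bounds were obtained by O'Neil \cite{ONeil} for continua, and by Orponen \cite{Orponen} and D\k{a}browski \cite{Dab} for compact sets. They apply to almost every viewpoint and, for a set as large as the Brownian trace, exceed one. The value one is known for quasi-circles and for some self-similar sets \cite{JJMO,FF}. The closest result for a random set is due to Arhosalo, J\"arvenp\"a\"a, J\"arvenp\"a\"a, Rams and Shmerkin \cite{AJJRS}: for fractal percolation of dimension larger than one, the visible parts from all lines have dimension one, and almost all of them have positive and finite length.

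Here we settle both parts of Panzo's question, and we solve the visibility problem for the Brownian trace with no exceptional viewpoint. Every visible part has positive and finite length. Every star hull, whatever its centre, has a boundary whose length at resolution $\ep$ is of order $\log(1/\ep)$.

As in \cite{AJJRS}, our upper bound comes from following a thin tube until something blocks it. We test Brownian excursions rather than squares, and each of them only once. This controls the oscillations of the boundary, allows the tubes to overlap, and gives an estimate strong enough to cover all Lipschitz families of lines at once. The lower bound combines a first moment count of approximate cone points, in the manner of Evans \cite{Evans}, with an elementary inequality for truncated variation. For fractional Brownian motion, a deterministic property of curves replaces the Markov property.

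Throughout, $C$ and $c$ are positive constants that may change at each occurrence. They may depend on the path and on the viewpoint once these have been fixed, but never on the scale.

\section{Setting and main results}

\subsection{Hulls and lines of sight}

Write $D(x,r)$ for the closed disc of centre $x$ and radius $r$, and $e_\theta=(\cos\theta,\sin\theta)$. For $E\subset\R^2$, let $N_\ep(E)$ be the least number of discs of radius $\ep$ covering $E$. The {\it length} $\len(E)$ is the one-dimensional Hausdorff outer measure. We set $\osc(f,I)=\sup_If-\inf_If$. Let $K\subset\R^2$ be compact.

\begin{definition}
The {\it star hull} of $K$ with centre $z\in\R^2$ is $S_z=\bigcup_{x\in K}[z,x]$. Equivalently, $S_z=\{z+re_\theta:0\le r\le R_z(\theta)\}$, where
\[
R_z(\theta)=\max\{r\ge0: z+re_\theta\in K\cup\{z\}\}.
\]
\end{definition}

The function $R_z$ is bounded and upper semicontinuous. An {\it open sector} with vertex $z$ is a set $\{z+re_\theta:r>0,\ \theta\in J\}$ with $J$ an open interval.

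\begin{definition}
The {\it visible part} of $K$ from a point $z\notin K$ is the set of $x\in K$ such that $[z,x)\cap K=\emptyset$. The visible part from a direction $e$ is the set of $x\in K$ such that $x+te\notin K$ for all $t>0$.
\end{definition}

\begin{definition}
A {\it pencil} is a family of oriented segments
\[
s_u(t)=(1-t)a(u)+tb(u),\qquad t\in[0,1],\ u\in I,
\]
where $I$ is a compact interval and $a,b:I\to\R^2$ are $1$-Lipschitz. The {\it target} of $s_u$ is its first point in $K$, if there is one. For $E\subset I$, we denote by $T(E)$ the set of targets of the $s_u$ with $u\in E$.
\end{definition}

Every visible part is of the form $T(I)$. For a direction, take long parallel segments. For a point $z$, put $\rho=1+\max_{x\in K}|x-z|$ and take $a(u)=z$, $b(u)=z+\rho e_{u/\rho}$, $u\in[0,2\pi\rho]$. Exchanging $a$ and $b$ gives, for any $z\in\R^2$, the {\it inward pencil} at $z$. Its targets include all the points $z+R_z(\theta)e_\theta$ with $R_z(\theta)>0$.

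\subsection{Planar fractional Brownian motion}

Let $X=(X_t)_{t\in\R}$ have as coordinates two independent fractional Brownian motions of index $H\in(0,1)$, that is, continuous centred Gaussian processes with covariance $\frac12(|s|^{2H}+|t|^{2H}-|t-s|^{2H})$. The law of $X$ is invariant under rotations, and $H=1/2$ gives Brownian motion. From now on $K=X([0,1])$.

We use two known estimates for a real fractional Brownian motion $Y$, due respectively to Monrad and Rootz\'en \cite{MR} and to Molchan \cite{Molchan}:
\begin{align}
\PP\Big(\sup_{0\le s\le1}|Y_s|\le x\Big)&\le\exp(-cx^{-1/H}),\qquad 0<x<1,\label{smallball}\\
\PP\Big(\sup_{|s|\le L}Y_s\le1\Big)&=L^{-1+o(1)},\qquad L\to\infty.\label{molchan}
\end{align}

\begin{lemma}\label{width}
Almost surely, for every $\eta\in(0,H/2)$ there are $c,C>0$ such that, for all intervals $I\subset[0,1]$ and all unit vectors $e$,
\[
c|I|^{H+\eta}\le\osc(\langle X,e\rangle,I)\le\diam X(I)\le C|I|^{H-\eta}.
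\]
In particular, no non-trivial piece of the path is contained in a line.
\end{lemma}

\begin{proof}
We may take $\eta$ rational. The last inequality is the usual H\"older continuity. For a dyadic interval $I$ of length $2^{-k}$ and a fixed $e$, scaling and \eqref{smallball} show, for large $k$, that $\osc(\langle X,e\rangle,I)\le2\cdot2^{-k(H+\eta)}$ has probability at most $\exp(-c2^{k\eta/H})$. By the Borel--Cantelli lemma, for large $k$ this happens for no such $I$ and no $e$ in a $2^{-k}$-net of the circle. Passing from the net to an arbitrary $e$ changes the oscillation by at most $2^{-k}\diam X(I)$, which is less than $2^{-k(H+\eta)}$ for large $k$. Finally, every interval contains a dyadic interval of comparable length.
\end{proof}

\subsection{The results}

The first theorem concerns visible parts.

\begin{theorem}\label{th1}
Let $H=1/2$. There is a universal constant $C_0$ such that, almost surely, for every pencil and every Borel set $E\subset I$,
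\[
\limsup_{\ep\to0}\ep N_\ep(T(I))\le C_0\Leb(I)
\quad\text{and}\quad
\len(T(E))\le C_0\Leb(E).
\]
Almost surely, the visible parts of $K$ from all points outside $K$ and from all directions have positive and finite length, and covering numbers of order $\ep^{-1}$.
\end{theorem}

The second describes star hulls. Panzo's question is the case $z=0$.

\begin{theorem}\label{th2}
Let $H=1/2$. Almost surely, for every $z\in\R^2$ and every open sector $\Sigma$ with vertex $z$ that meets $K$, there are $c,C>0$ such that, for all small $\ep$,
\begin{equation}\label{main}
\frac c\ep\log\frac1\ep\le N_\ep(\partial S_z\cap\Sigma)\le N_\ep(\partial S_z)\le\frac C\ep\log\frac1\ep .
\end{equation}
Moreover $\len(\partial S_z\cap\Sigma)=\infty$, and $\partial S_z$ is covered by a set of finite length and countably many radial segments. In particular, $\partial S_z$ has Hausdorff and box dimension one.
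\end{theorem}

Thus the infinite length is carried by the radial jumps of the boundary. The third theorem treats every Hurst index.

\begin{theorem}\label{th3}
Let $H\in(0,1)$. Almost surely, all the visible parts of $K$ and all the sets $\partial S_z$, $z\in\R^2$, have Hausdorff and packing dimension one. Moreover, $\len(\partial S_z\cap\Sigma)=\infty$ for every $z$ and every open sector $\Sigma$ with vertex $z$ that meets $K$.
\end{theorem}

For $H\ne1/2$ we do not obtain the finite length in Theorem \ref{th1} or the exact order in \eqref{main}.

\section{Proof of Theorem \ref{th1}: length of the visible parts}

In this section and the next, $H=1/2$.

\subsection{Upper bounds}

Let $h=2^{-j}$, and split $h\Z^2$ into the $900$ cosets of $30h\Z^2$. Given a coset $\mathcal C$, set $\tau_0=0$ and, for $i\ge1$,
\[
\sigma_i=\inf\{t\ge\tau_{i-1}:\dist(X_t,\mathcal C)\le h\},\quad
\tau_i=\inf\{t\ge\sigma_i:|X_t-x_i|=12h\},
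\]
where $x_i$ is the point of $\mathcal C$ nearest to $X_{\sigma_i}$. These times are almost surely finite. We call the path on $[\sigma_i,\tau_i]$ an {\it excursion at $x_i$}. For $x\in h\Z^2$, let $k_h(x)$ be the number of excursions at $x$ that start no later than time $1$. The discs $D(x,12h)$, $x\in\mathcal C$, are disjoint, so each visit to $D(x,h)$ takes place during an excursion at $x$.

For a pencil, let $T_h$ be the set of $x\in h\Z^2$ such that $D(x,h)$ contains a target lying at distance at least $12h$ from the starting point of its segment.

\begin{proposition}\label{key}
There is a universal constant $C_1$ such that, almost surely, for all large $j$ and every pencil contained in $D(0,1/(2h))$,
\[
\sum_{x\in T_h}k_h(x)\le C_1\Big(\frac{\Leb(I)}h+j\Big).
\]
\end{proposition}

\begin{proof}
{\it Step 1: independent trials.} Fix $h$ and $\mathcal C$. An excursion at $x$ is a {\it success} if it contains a closed loop that lies in the annulus $\{w:5h<|w-x|<6h\}$ and has non-zero winding number around $x$. Otherwise it is a {\it failure}.

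Let $\mathcal G$ be generated by all the points $X_{\sigma_i}$ and $X_{\tau_i}$. By the strong Markov property, the excursions are independent given $\mathcal G$, each being a Brownian motion conditioned on its exit point from a disc. A Brownian motion started in $D(x,h)$ makes the required loop before leaving $D(x,6h)$ with probability at least some universal $p_0>0$. From any point of $D(x,6h)$, the exit distribution of $D(x,12h)$ has density between $1/3$ and $3$ with respect to the uniform law. Hence, given $\mathcal G$, each excursion is a success with probability at least $p=p_0/9$.

\smallskip
{\it Step 2: exploration of a chain.} A {\it chain} of size $m$ is a sequence of $m$ oriented segments with endpoints in $h\Z^2$, such that the first one lies in $D(0,1/h)$ and each of the two endpoints moves by at most $3h$ from one segment to the next. There are at most $81h^{-8}7^{4m}$ such chains.

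Let $s$ be a segment of the chain. Call $x\in\mathcal C$ {\it relevant} for $s$ if $\dist(x,s)\le3h$ and $|x-s(0)|>8h$. Let $s(t(x))$ be the point of $s$ nearest to $x$, and order the relevant points by increasing $t(x)$.

Fix $n\ge0$ and consider only the first $n$ excursions. Take the segments of the chain in turn. For each, go through its relevant points in order and, at each point, through its excursions in chronological order. Reveal the outcome of an excursion the first time it is met. On meeting a success, new or already revealed, pass to the next segment.

At most $m$ successes are revealed. Let $F$ be the number of revealed failures, and put $q=(1-p/2)/(1-p)>1$. Multiplying by $q$ at each new failure and by $1/2$ at each new success gives a supermartingale, because $(1-p')q+p'/2\le1$ for $p'\ge p$. Therefore $\EE[q^F]\le2^m$, and
\[
\PP\big(F>C_2(m+j)\big)\le2^mq^{-C_2(m+j)}.
\]
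If $C_2$ is a large universal constant, this is summable over all $j$, all $m$, all chains of size $m$, all cosets and all $n\le h^{-3}$. So, almost surely, for large $j$ we have $F\le C_2(m+j)$ in all these cases simultaneously.

By H\"older continuity, for large $j$ every excursion completed by time $1$ lasts at least $h^3$. The bound on $F$ therefore applies when $n$ is the number of these excursions. We take this value of $n$ from now on, so that the loops of all the successes considered lie in $K$.

\smallskip
{\it Step 3: from pencils to chains.} Sample the parameter of the pencil with step $h$, and round the endpoints to $h\Z^2$. This gives a chain of size $m\le\Leb(I)/h+1$. Every segment $s'$ of the pencil satisfies $\sup_t|s'(t)-s(t)|\le2h$ for some $s$ in the chain.

Let $x'\in T_h\cap\mathcal C$, and let $s'(t')\in D(x',h)$ be a target as in the definition of $T_h$. Then $x'$ is relevant for the corresponding $s$. We claim that there is no success at any relevant $x$ with $t(x)\le t(x')$.

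Suppose there is one. Since $|s'(0)-x|>6h$, the segment $s'$ has to cross the loop strictly before it reaches $D(x,5h)$. If $x=x'$, it is in that disc at time $t'$. If $x\ne x'$, it is in that disc at time $t(x)$, and $t(x)<t'$ because
\[
|s(t')-s(t(x'))|\le6h,\qquad |s(t(x'))-s(t(x))|\ge24h.
\]
In both cases $s'$ meets $K$ before its target, which is impossible.

It follows that all the completed excursions at points of $T_h\cap\mathcal C$ are revealed failures. At most one excursion is in progress at time $1$, so $\sum_{x\in T_h\cap\mathcal C}k_h(x)\le F+1$. Summing over the cosets ends the proof.
\end{proof}

We have $k_h\ge1$ on $T_h$. The targets lying within $12h$ of the curve $a(I)$ are covered by $C(\Leb(I)/h+1)$ discs of radius $h$. Hence, with $C$ universal,
\[
N_h(T(I))\le C\big(\Leb(I)/h+j\big)
\]
for all large $j$. This gives the first inequality of Theorem \ref{th1}, and the second one for $E=I$. The restriction of a pencil to a compact subinterval is again a pencil. Covering $E$ by countably many such intervals, of total length close to $\Leb(E)$, gives the general case.

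\subsection{Lower bounds}

Radial projection from $z\notin K$ is Lipschitz on $K$, and maps the visible part from $z$ onto the projection of all of $K$. The latter contains a non-trivial arc, since $K$ is connected and is not contained in a line. So the visible part has positive length and covering number at least $c/\ep$. For a direction, use orthogonal projection instead. \qed

\section{Proof of Theorem \ref{th2}: size of $\partial S_z$}

The almost sure events used below do not depend on $z$ or $\Sigma$. We write $R=R_z$.

\subsection{Upper bound for $N_\ep(\partial S_z)$}\label{upper}

Let $\mathcal N(s)$ be the largest number of intervals $[\alpha_i,\beta_i]\subset[0,2\pi]$ with disjoint interiors such that $|R(\beta_i)-R(\alpha_i)|>s$.

\begin{lemma}\label{oscill}
Almost surely, for every $z$ there is $C$ such that $\mathcal N(s)\le C/s$ for all $s>0$.
\end{lemma}

\begin{proof}
Since $\mathcal N$ is non-increasing and $R$ is bounded, it suffices to take $s=20h$ with $h=2^{-j}$ small. All but three of the intervals lie in one of the four quarters of $[0,2\pi]$. Consider those in a given quarter for which $R(\alpha_i)>R(\beta_i)+20h$, numbered from left to right. The case of the opposite sign is symmetric.

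The point $y_i=z+R(\alpha_i)e_{\alpha_i}$ is a target of the inward pencil, at distance at least $1$ from the start of its segment. Choose $x\in T_h$ with $y_i\in D(x,h)$, and an excursion at $x$ that visits $y_i$ by time $1$. We claim that different indices receive different excursions.

Otherwise, for some $i<l$, a path in $K\cap D(x,12h)$ joins $y_i$ to $y_l$. As $|x-z|>19h$, this disc is seen from $z$ under an angle less than $\pi$. So the polar angle along the path goes from $\alpha_i$ to $\alpha_l$, and takes the value $\beta_i$. The corresponding point of $K$ is at distance at least $R(\alpha_i)-13h>R(\beta_i)$ from $z$, a contradiction.

Thus $\mathcal N(20h)\le3+8\sum_{x\in T_h}k_h(x)$, and Proposition \ref{key} applies.
\end{proof}

Divide $[0,2\pi]$ into $m=\lceil1/\ep\rceil$ equal closed intervals $I_j$, indexed cyclically, and put $\omega_j=\osc(R,I_j)$. At most $\mathcal N(s)$ of the $\omega_j$ exceed $s$, so
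\[
\sum_j\omega_j\le\int_0^{\max R}\min(m,C/s)\,ds\le C\log(1/\ep).
\]
If $z+re_\theta\in\partial S_z$ with $r>0$ and $\theta\in I_j$, then $r$ lies between the infimum and the supremum of $R$ on $I_{j-1}\cup I_j\cup I_{j+1}$. These points are covered by $C(1+(\omega_{j-1}+\omega_j+\omega_{j+1})/\ep)$ discs of radius $\ep$. Summing over $j$ proves the upper bound in \eqref{main}.

Lemma \ref{oscill} also shows that $R$ has one-sided limits everywhere, hence at most countably many discontinuities. At an angle of continuity, the only possible boundary point other than $z$ is a target of the inward pencil. These targets have finite length by Theorem \ref{th1}, which gives the covering of $\partial S_z$ stated in Theorem \ref{th2}.

\subsection{Lower bound for $N_\ep(\partial S_z\cap\Sigma)$}\label{lower}

We begin with a reduction valid for every $H$. Some piece of the path stays in $\Sigma$, away from $z$, and it is not radial by Lemma \ref{width}. So there are $\delta\in(0,1)$ and a compact interval $J$ of angles of $\Sigma$, with $0<|J|\le1$, such that $R\ge\delta$ on $J$. Shrinking $J$, we may assume that $X_0$ and $X_1$ are at positive distance from $\{z+re_\theta:\theta\in J,\ r\ge\delta\}$.

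Let $I_1,\dots,I_m$, with $m=\lfloor|J|/\ep\rfloor$, be consecutive closed subintervals of $J$ of length $\ep$. Put
\[
g(j)=\max_{I_j}R,\qquad V_\ep=\TV(g):=\sum_{j<m}|g(j+1)-g(j)|.
\]

\begin{lemma}\label{variation}
We have $V_\ep\le3\len(\partial S_z\cap\Sigma)$ and $V_\ep\le C\ep N_\ep(\partial S_z\cap\Sigma)$, where $C$ depends only on $\delta$.
\end{lemma}

\begin{proof}
Let $E_j$ be the set of points $z+re_\theta\in\partial S_z$ with $r\ge\delta$ and $\theta\in I_j\cup I_{j+1}$. If $r$ is strictly between $g(j)$ and $g(j+1)$, the arc of radius $r$ over $I_j\cup I_{j+1}$ meets both $S_z$ and its complement, hence meets $E_j$. So the $1$-Lipschitz map $w\mapsto|w-z|$ sends $E_j$ onto a set containing an interval of length $|g(j+1)-g(j)|$. A point belongs to at most three of the $E_j$, and a disc of radius $\ep$ meets at most $C$ of them. Both inequalities follow.
\end{proof}

The next lemma says that small variation leaves room for few valleys at most scales. Let $P(s)$ be the largest number of disjoint integer intervals $[j',j'']\subset[1,m]$, each containing some $j$ with $\min(g(j'),g(j''))>g(j)+s$.

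\begin{lemma}\label{valleys}
If $A\ge2$ and $h_i=A^{-i}$, then $\sum_{i\ge1}h_iP(3h_i)\le V_\ep/2$.
\end{lemma}

\begin{proof}
Let $W(h)$ be the minimum of $\TV(f)$ over sequences with $\max|f-g|\le h$. (This is a truncated variation in the sense of \cite{Loch}.) Take a minimiser $f$. On each interval $[j',j'']$ counted by $P(3h)$, let $\mu$ be the minimum of $f$. Both $f(j')$ and $f(j'')$ exceed $\mu+h$. Replacing $f$ by $\max(f,\mu+h)$ on this interval moves it by at most $h$, and lowers its variation by at least $2h$. Hence $2hP(3h)\le W(h)-W(2h)$. Since $W$ is non-increasing with values in $[0,V_\ep]$, summing over $h=h_i$ gives the result.
\end{proof}

Near a point that is not in a valley, $K$ misses almost a full quadrant. We now show that this cannot happen at most scales for many points. Let $A>1000$, $h_i=A^{-i}$ and $\ep=A^{-n}$. For $1\le i\le n$ and $0\le l<24$, set
\[
\Gamma_{i,l}=\Big\{re_\theta:100h_i\le r\le h_{i-1},\ \frac{l\pi}{12}\le\theta\le\frac{l\pi}{12}+\frac\pi3\Big\}.
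\]
Say that $x$ is {\it exposed at scale $i$} if $X_0,X_1\notin D(x,h_{i-1})$ and $K$ misses $x+\Gamma_{i,l}$ for some $l$. Let $\mathcal E_n$ be the set of $x\in\ep\Z^2$ with $\dist(x,K)\le\ep$ that are exposed at $0.9n$ or more of the scales $1,\dots,n$.

\begin{lemma}\label{exposed}
If $A$ is a large enough universal constant, then almost surely $\#\mathcal E_n\le A^{0.96n}$ for all large $n$.
\end{lemma}

\begin{proof}
Start a Brownian motion on either boundary circle of the annulus $\{100h_i\le|w|\le h_{i-1}\}$. We first check that it reaches the other circle without hitting $\Gamma_{i,l}$ with probability at most $C_3A^{-3/5}$, with $C_3$ universal.

In logarithmic coordinates, the annulus is the part $0\le v\le L$ of a cylinder, where $L=\log(A/100)>2$, and we start at $v=0$. Let $M_0$ and $M_1$ be the suprema of the probability of reaching $v=L$ before the obstacle, over starting points with $v=0$ and $v=1$ respectively. From $v=0$, the obstacle is hit before $v=1$ with probability at least a universal $c$, so $M_0\le(1-c)M_1$. The annulus minus the obstacle is a rectangle of length $L$ and width $5\pi/3$. Seen from $v=1$, its far side has harmonic measure at most $Ce^{-3L/5}$, so $M_1\le M_0+Ce^{-3L/5}$. These two inequalities give the claim.

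Now fix $x$, a set of at least $0.9n$ scales, and a value of $l$ for each of them. Suppose that $K$ meets $D(x,\ep)$ and that $x$ is exposed at these scales with these values of $l$. Then $X$ crosses each of the corresponding annuli inwards before its first visit to $D(x,\ep)$, and outwards between that visit and time $1$, always avoiding the obstacle. Apply the strong Markov property at the successive hitting times of the boundary circles. There are at most $25^n$ choices of scales and values of $l$, so for large $A$,
\[
\PP(x\in\mathcal E_n)\le25^n\big(C_3A^{-3/5}\big)^{1.8n}\le A^{-1.05n}.
\]
The expected size of $\mathcal E_n\cap D(0,n)$ is thus at most $Cn^2A^{0.95n}$. Since $K$ is bounded, Markov's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

Fix such an $A$, keep $\ep=A^{-n}$, and put $\ell_i=\lceil2h_{i-1}/(\delta\ep)\rceil$. Call an index $j\in[1,m]$ {\it good at scale $i$} if $\ell_i<j\le m-\ell_i$ and if $g\le g(j)+3h_i$ on at least one of the intervals $[j-\ell_i,j]$ and $[j,j+\ell_i]$. Otherwise call it {\it bad}.

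Among the bad indices in $(\ell_i,m-\ell_i]$, select greedily indices more than $2\ell_i$ apart. They lie in disjoint intervals of the kind counted by $P(3h_i)$. So there are at most $(2\ell_i+1)(P(3h_i)+1)$ bad indices at scale $i$. As $2\ell_i+1\le9Ah_i/(\delta\ep)$, Lemma \ref{valleys} gives
\begin{equation}\label{bad}
\#\{(i,j):1\le i\le n,\ j\text{ is bad at scale }i\}\le\frac{9A}{\delta\ep}(V_\ep+1).
\end{equation}

For each $j$, choose $\theta_j\in I_j$ with $R(\theta_j)=g(j)$. Let $y_j=z+g(j)e_{\theta_j}\in K$, and let $x_j\in\ep\Z^2$ be within $\ep$ of $y_j$. By the choice of $J$, there is $i_0$, independent of $n$ and $j$, such that $X_0,X_1\notin D(x_j,h_{i-1})$ for $i_0<i\le n$. We claim that if $j$ is good at such a scale $i$, then $x_j$ is exposed at that scale.

By symmetry, assume that $g\le g(j)+3h_i$ on $[j,j+\ell_i]$. Let $w$ be a point with $100h_i\le|w-x_j|\le h_{i-1}$ whose direction from $x_j$ is between $\theta_j+5^\circ$ and $\theta_j+80^\circ$. Since $|x_j-y_j|\le h_i$, we can write $w=y_j+re_{\theta_j+\varphi}$ with $99h_i\le r\le2h_{i-1}$ and $4^\circ\le\varphi\le81^\circ$. The polar angle of $w$ about $z$ then exceeds $\theta_j$ by an amount between $0$ and $r/\delta\le\ell_i\ep$, while
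\[
|w-z|\ge g(j)+r\cos\varphi>g(j)+3h_i.
\]
So $w\notin K$. These points $w$ form an annular sector of opening $75^\circ$, which contains some $x_j+\Gamma_{i,l}$. This proves the claim.

Suppose that $n$ is large and $V_\ep+1\le\delta|J|n/(720A)$. Since $m\ge|J|/(2\ep)$, the right side of \eqref{bad} is at most $mn/40$. Hence at least $m/2$ indices $j$ are bad at no more than $n/20$ scales, and $x_j\in\mathcal E_n$ for all of them. As $g\ge\delta$, each lattice point equals $x_j$ for a bounded number of indices. So $\#\mathcal E_n\ge cA^n$, contrary to Lemma \ref{exposed}.

We conclude that $V_{A^{-n}}\ge cn$ for all large $n$. Lemma \ref{variation} now gives the infinite length and, since $N_\ep$ is monotone in $\ep$, the lower bound in \eqref{main}. \qed

\section{Proof of Theorem \ref{th3}}

\subsection{Value of the dimensions}

The upper bound rests on a deterministic lemma.

\begin{lemma}\label{curve}
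Let $0<\beta<1$, and let $(u,v)$ be a continuous curve on a compact interval such that $\osc(v,I)\le M\osc(u,I)^\beta$ for every subinterval $I$. On the range $U$ of $u$, assumed non-trivial, define $f(x)=\max\{v(t):u(t)=x\}$. For $\ep\in(0,1)$, divide $U$ into $m=\lceil|U|/\ep\rceil$ equal closed intervals $U_j$. Then
\[
\sum_j\osc(f,U_j)\le C\ep^{\beta-1},
\]
with $C$ independent of $\ep$.
\end{lemma}

\begin{proof}
For $x'\le x\le x''$ in $U$ we have
\begin{equation}\label{spike}
f(x)\le\max\big(f(x'),f(x'')\big)+M(x''-x')^\beta.
\end{equation}
To see this, start from $(x,f(x))$ and follow the curve towards a time at which $u=x'$, stopping when $u$ first equals $x'$ or $x''$. Along this arc the oscillation of $u$ is at most $x''-x'$.

Choose any two points in each $U_j$, and list them all as $x_1\le\dots\le x_{2m}$. Let $\nu(y)$ be the number of maximal runs of consecutive indices $l$ with $f(x_l)>y$. Then
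\[
\sum_{l<2m}|f(x_{l+1})-f(x_l)|\le2\int_{\min v}^{\max v}\nu(y)\,dy.
\]
At most two runs contain $1$ or $2m$. Any other run, of size $k$, is flanked by two points at distance at most $4k\ep$ where $f\le y$. By \eqref{spike}, each of its indices satisfies $f(x_l)-y\le M(4k\ep)^\beta$. Giving each of these indices the weight $1/k$, we obtain
\[
\nu(y)\le2+\sum_{l:\,f(x_l)>y}\min\Big(1,\ 4\ep\Big(\frac M{f(x_l)-y}\Big)^{1/\beta}\Big).
\]
Each of the $2m$ terms of the sum has integral at most $C\ep^\beta$ in $y$. Taking the supremum over the chosen points proves the lemma.
\end{proof}

As in Section \ref{upper}, it follows that the graph of $f$, and the boundary of the region between this graph and any horizontal line below it, are covered by $C\ep^{\beta-2}$ discs of radius $\ep$.

Take $\beta=(H-\eta)/(H+\eta)$. By Lemma \ref{width}, Lemma \ref{curve} applies to $X$ in every orthonormal frame. Letting $\eta\to0$, the visible part from any direction has upper box dimension at most one.

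Next fix $z$ and $\delta>0$. Cut the path into finitely many pieces of diameter less than $\delta/10$, and keep those that are not contained in $D(z,\delta/2)$. On each piece kept, use polar coordinates $(\theta,r)$ about $z$. A sub-arc on which $\theta$ has oscillation $\omega$ lies in a strip of width $C\omega$. So, by Lemma \ref{width} again, Lemma \ref{curve} applies to $(\theta,r)$ and to $(\theta,-r)$. The polar map is Lipschitz on bounded sets. Hence, for each piece, both the boundary of its star hull and its visible part from $z$ have upper box dimension at most one.

Outside $D(z,\delta)$, the set $\partial S_z$ is contained in the union of these finitely many boundaries. If $\delta<\dist(z,K)$, the visible part of $K$ from $z$ is contained in the union of the visible parts of the pieces. Letting $\delta\to0$ along a sequence, all the sets in the theorem have packing dimension at most one. The visible parts have positive length by the projection argument used for Theorem \ref{th1}. For $\partial S_z$, the lower bound on the dimension follows from the next subsection.

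\subsection{Infinite length}

Let $Y,Z$ be the coordinates of $X$ in a fixed orthonormal frame. For $\kappa\in(0,1)$ and $a>0$, define
\[
\mathcal T(\kappa,a)=\{t\in[0,1]:Z_s-Z_t\le\kappa|Y_s-Y_t|\text{ whenever }|s-t|\le a\}.
\]

\begin{lemma}\label{cone}
There is $\kappa=\kappa(H)>0$ such that, for every $a>0$, the set $\mathcal T(\kappa,a)$ almost surely has Hausdorff dimension at most $H/2$.
\end{lemma}

\begin{proof}
Put $\eta=H/4$ and $Q(L)=\PP(Z_s\le1+\kappa|Y_s|\text{ for all }|s|\le L)$. We first show that, if $\kappa$ is small,
\begin{equation}\label{Q}
Q(L)\le CL^{-(1-\eta)}.
\end{equation}
We remove the moving barrier by a Cameron--Martin shift, a device used for instance in \cite{AD}. It suffices to take $L=2^n$.

If $k\le l$, $|s|\le2^k$ and $|t|\le2^l$, the covariance formula gives
\[
2^{-(k+l)H}\,|\EE[Y_sY_t]|\le C2^{-(l-k)\min(H,1-H)}.
\]
Consequently, for all reals $c_k$ and all $|s_k|\le2^k$,
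\begin{equation}\label{gram}
\operatorname{Var}\Big(\sum_{k=0}^nc_k2^{-kH}Y_{s_k}\Big)\le C\sum_{k=0}^nc_k^2.
\end{equation}
Let $\xi_k=2^{-kH}\sup_{|s|\le2^k}|Y_s|$ and $G=(\sum_{k=0}^n\xi_k^2)^{1/2}$. The $\xi_k$ all have the same law, so $\EE G\le C\sqrt n$. Also, $G$ is the supremum of the Gaussian variables in \eqref{gram} over $\sum c_k^2\le1$ and $|s_k|\le2^k$. The Borell--TIS inequality \cite[Section 2.1]{AT} gives $\PP(G>\EE G+x)\le e^{-cx^2}$. Hence $\PP(G>C_4\sqrt n)\le2^{-n}$ for some $C_4$ depending only on $H$.

Let $\phi_k(s)=2^{-kH}\EE[Z_s(Z_{2^k}+Z_{-2^k})]$. By concavity of $x\mapsto x^H$,
\[
\phi_k(s)\ge2^{-kH}\big(|s|^{2H}+4^{kH}-(s^2+4^k)^H\big)\ge0,
\]
and so $\phi_k(s)\ge c_H2^{kH}$ for $2^{k-1}\le|s|\le2^k$, with $c_H>0$. Condition on $Y$, assume $G\le C_4\sqrt n$, and set $\psi=(\kappa/c_H)\sum_{k=1}^n\xi_k\phi_k$. Then $\kappa|Y_s|\le\psi(s)+C_4\sqrt n$ for all $|s|\le2^n$. By \eqref{gram}, the Cameron--Martin norm of $\psi$ satisfies $\|\psi\|^2\le C\kappa^2n$.

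For $p>1$ and any measurable set $\mathcal A$ of paths, the Cameron--Martin formula and H\"older's inequality give
\[
\PP(Z-\psi\in\mathcal A)\le\PP(Z\in\mathcal A)^{1/p}\exp\Big(\frac{\|\psi\|^2}{2(p-1)}\Big).
\]
Let $\mathcal A$ be the set of paths bounded above by $1+C_4\sqrt n$ on $[-2^n,2^n]$. By scaling and \eqref{molchan}, its probability is $2^{-n+o(n)}$. Therefore
\[
Q(2^n)\le2^{-n}+2^{-n/p+o(n)}\exp\Big(\frac{C\kappa^2n}{p-1}\Big).
\]
Choosing $p$ close to $1$, and then $\kappa$ small, proves \eqref{Q}.

Now let $\tau=2^{-k}$, and suppose that a dyadic interval $[t_0,t_0+\tau]$ meets $\mathcal T(\kappa,a)$. If $k$ is large, H\"older continuity gives
\[
Z_s-Z_{t_0}\le\kappa|Y_s-Y_{t_0}|+\tau^{H(1-\eta)}\quad\text{for }|s-t_0|\le a/2.
\]
By self-similarity and stationarity of the increments, this last event has probability $Q(a\tau^{-(1-\eta)}/2)\le C\tau^{1-2\eta}$. The expected number of dyadic intervals in $[0,1]$ for which it occurs is thus at most $C\tau^{-H/2}$. Markov's inequality and the Borel--Cantelli lemma give the dimension bound.
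\end{proof}

Fix this $\kappa$. Let $\mathcal T$ be the union of the sets $\mathcal T(\kappa,a)$ over rational $a>0$ and over a countable dense set of frames. Since $X$ is H\"older continuous of every order less than $H$, the set $X(\mathcal T)$ almost surely has Hausdorff dimension at most $1/2$.

On this event, suppose that $\len(\partial S_z\cap\Sigma)<\infty$ for some $z$ and $\Sigma$, and take $J$ and $g$ as in Section \ref{lower}. By Lemma \ref{variation}, $V_\ep$ is bounded. By upper semicontinuity, the step functions equal to $g(j)$ on $I_j$ converge pointwise to $R_z$ in the interior of $J$ as $\ep\to0$. So $R_z$ has bounded variation there, and is differentiable at almost every $\theta\in J$.

Take such a $\theta$, and let $y=z+R_z(\theta)e_\theta$. Apart from at most two values of $\theta$, we have $y=X_t$ with $0<t<1$. Since $K\subset S_z$, differentiability provides a unit vector $e$ such that
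\[
\langle w-y,e\rangle\le o(|w-y|)\quad\text{as }w\to y,\ w\in K.
\]
Choose one of our frames whose second vector is within $\kappa/4$ of $e$. For $s$ close to $t$, we then have $Z_s-Z_t\le(\kappa/2)|X_s-X_t|$, and hence $Z_s-Z_t\le\kappa|Y_s-Y_t|$. Thus $y\in X(\mathcal T)$.

These points $y$ are at distance at least $\delta$ from $z$, and their polar angles fill almost all of $J$. So $X(\mathcal T)$ has positive length, which contradicts the bound on its dimension. \qed

\end{document}
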